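\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\surf}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Id}{\mathrm{Id}}

\title{Computing Shortest Cycles of Prescribed Topological Type\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of finding, in a graph of size~$n$ embedded on a surface of Euler genus~$g$, a shortest cycle that cuts the surface in a prescribed way. Homology solves this problem for non-separating cycles, but it does not distinguish between separating ones, and not even between those that bound a disk and those that do not.

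We prove that a shortest cycle \emph{without repeated vertices} cutting off a prescribed genus can be computed in randomized $2^{O(g)}\cdot n^{O(1)}$ time, on any surface, orientable or not, for polynomially bounded integer weights. In particular, finding a shortest splitting cycle is fixed-parameter tractable in the genus alone, whereas the previous algorithm also needed the length of the cycle as a parameter. For weakly simple closed curves and arbitrary positive weights, we give a deterministic algorithm running in $2^{O(g)}\cdot n^{3/2}\log n$ time; the best previous dependence on the genus was $g^{O(g)}$, on orientable surfaces. Both algorithms can prescribe any topological type on an orientable surface, and any type on a non-orientable surface except those that cut off an orientable piece of positive genus.

Our main tool is a linear representation of the fundamental group of the punctured surface, over the field with two elements and of dimension at most~$8^g$. It determines the genus cut off by a simple closed curve, and it makes the contributions of disconnected curves cancel.
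\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many algorithms for graphs on surfaces start by cutting the surface along a short closed curve, and finding such curves is a central subject of computational topology~\cite{survey}. The result of the cut is governed by the \emph{topological type} of the curve, that is, by its class up to homeomorphisms of the surface. One would therefore like to be able to specify a type and compute a shortest curve of that type.

The type of a non-separating curve is determined by its homology class modulo~$2$. There are only $2^g$ such classes on a surface of Euler genus~$g$, and Bulavka, Colin de Verdi\`ere, and Fuladi~\cite{bcf} exploit this to handle all non-separating types in at most $2^{O(g)}\cdot n\log n$ time. They leave the separating types open. Here homology gives no information, because every separating curve is null-homologous, whatever genus it cuts off.

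A second difficulty lies in the meaning of ``simple''. Most algorithms in this area return a \emph{weakly simple} closed walk, which may revisit vertices and edges provided that a small perturbation makes it simple. In topological graph theory, one usually needs a \emph{cycle}, which repeats no vertex. For separating types, the two problems are quite different. Call a curve \emph{splitting} if it is separating and bounds no disk. A weakly simple splitting closed walk exists whenever the surface has a splitting curve, while deciding whether a splitting cycle exists is NP-complete~\cite{ccl}.

In this paper, we introduce an algebraic invariant that overcomes both difficulties at a cost that is still single-exponential in the genus. We first review what is known.

\subsection{Previous Works}

Shortest non-contractible and shortest non-separating closed walks are automatically cycles. They can be computed in polynomial time~\cite{thomassen,ehp}, and in near-linear time for fixed genus~\cite{cce}. Chambers, Erickson, Fox, and Nayyeri~\cite{cefn} compute a shortest closed walk in a given $\Z_2$-homology class in $2^{O(g)}\cdot n\log n$ time. Bulavka, Colin de Verdi\`ere, and Fuladi~\cite{bcf} refine their covering spaces to treat the non-separating types on non-orientable surfaces; they show that the orienting type is NP-hard and that the others are solvable in polynomial time.

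For weakly simple separating curves, the closest result is due to Chambers, Colin de Verdi\`ere, Erickson, Lazarus, and Whittlesey~\cite{ccelw}. They prove that computing a shortest splitting closed curve on an orientable surface is NP-hard, and they solve the problem in $g^{O(g)}\cdot n\log n$ time by enumerating homotopy classes; their method also allows one to prescribe the genus of the two sides. In the plane, Biedl, Colin de Verdi\`ere, Frati, Lubiw, and Rote~\cite{bcflr} compute a shortest weakly simple curve enclosing $k$ given objects in time single-exponential in~$k$.

Less is known for cycles. Cabello~\cite{cabello} shows that a shortest contractible cycle can be found in polynomial time, and that finding a shortest separating cycle is NP-hard. Cabello, Colin de Verdi\`ere, and Lazarus~\cite{ccl} prove that deciding the existence of a splitting cycle of length at most~$k$ is fixed-parameter tractable in $g+k$. Techniques for routing disjoint paths and cycles on surfaces~\cite{schrijver,cow} address existence, but not length. Finally, extending a method of Bj\"orklund, Husfeldt, and Taslaman~\cite{bht}, Bentert, Drange, Fomin, Golovach, and Korhonen~\cite{bdfgk} find a shortest cycle with prescribed total label, in a graph whose edges are labeled by~$\Z_2^k$, in randomized $2^k\cdot n^{O(1)}$ time. This covers every property of cycles that depends only on $\Z_2$-homology, in particular the non-separating types. It does not cover splitting cycles, for which we know of no earlier algorithm that minimizes the length and is fixed-parameter tractable in the genus alone.

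\subsection{Our Results}

Throughout, ``genus'' means Euler genus. We say that a topological type is \emph{mixed} if its curves separate the surface into a non-orientable side and an orientable side other than a disk. Orientable surfaces have no mixed types. A family of simple closed curves on a surface is \emph{admissible} if it is one of the following:
\begin{itemize}
\item a topological type that is not mixed;
\item the family of all separating curves having a side of a given genus;
\item the family of all splitting curves.
\end{itemize}
Our main result is about cycles.

\begin{theorem}\label{T:cycles}
Let $(\surf,G)$ be a combinatorial surface, orientable or not, of genus~$g$ and size~$n$, with weights in $\{1,\ldots,W\}$, and let $\cT$ be an admissible family. A randomized algorithm computes a shortest cycle of~$G$ that belongs to~$\cT$, if there is one, in $2^{O(g)}\cdot(nW)^{O(1)}$ time. For arbitrary positive weights and $0<\varepsilon\le1$, a randomized algorithm computes a cycle in~$\cT$ of length at most $1+\varepsilon$ times the minimum in $2^{O(g)}\cdot(n/\varepsilon)^{O(1)}$ time.
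\end{theorem}

Our randomized algorithms succeed with probability at least~$1/2$. Any cycle that they return belongs to the required family, so the probability of failure can be made exponentially small by repetition. For weakly simple curves, which are the simple curves of the cross-metric model, we need neither randomness nor a bound on the weights.

\begin{theorem}\label{T:curves}
Let $(\surf,G^*)$ be a cross-metric surface, orientable or not, of genus~$g$ and size~$n$, and let $\cT$ be a non-empty admissible family. We can compute a shortest simple closed curve in~$\cT$ deterministically in $2^{O(g)}\cdot n^{3/2}\log n$ time.
\end{theorem}

In both theorems, the new cases are the separating ones. The algorithm of Theorem~\ref{T:curves} is polynomial for $g=O(\log n)$, while the bound of Chambers et al.~\cite{ccelw} is polynomial only for $g=O(\log n/\log\log n)$. Their algorithm remains faster on orientable surfaces of constant genus.

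\subsection{Techniques and Organization of the Paper}

Section~\ref{S:prelim} contains the preliminaries. In Section~\ref{S:main}, we derive both theorems from one technical statement, Theorem~\ref{T:tool}, whose proof occupies the remaining sections.

In Section~\ref{S:signatures}, we attach to each walk, in addition to its homology class, a $g\times g$ matrix over~$\Z_2$. This is the degree-two part of the classical Magnus expansion~\cite{mks}. For a separating curve, it records the intersection form of one side, a fact that is familiar from Johnson's work on mapping class groups~\cite{johnson}. The corresponding covering space has $2^{\Theta(g^2)}$ sheets, and it gives no control over repeated vertices. Instead of using it, we keep track of the \emph{minors} of the matrix.

These minors have three properties. First, they evolve linearly along a walk, which gives a representation~$\rho$ of dimension at most~$8^g$. Second, $\rho(\gamma)+\rho(\gamma)^{-1}$ is central for every loop~$\gamma$, just as for $2\times2$ matrices of determinant one (Section~\ref{S:minors}). Third, suitable combinations of minors recognize the curves we want and vanish on every union of two or more disjoint simple closed curves (Section~\ref{S:tests}).

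Given these properties, we can adapt known methods. In Section~\ref{S:walks}, we run Dijkstra's algorithm while discarding linearly dependent walks, an idea found in automata theory~\cite{tzeng} and in the rank-based approach to connectivity problems~\cite{bckn}. We then remove crossings with the skein relation, which is the topological form of the trace identity for $2\times2$ matrices~\cite{bullock}. In Section~\ref{S:paths}, we express a sum over paths in terms of sums over walks. The formula is a non-commutative version of a classical one~\cite[Chapter~4]{godsil}, close to Kenyon's use of quaternion determinants to study loops on surfaces~\cite{kenyon}. Section~\ref{S:proof} concludes by polynomial identity testing in characteristic two, as in~\cite{bht,bdfgk}. Although we do not use it, the invariant of multicurves of Honda, Kazez, and Mati\'c~\cite{hkm} suggested that a single-exponential dimension could suffice.

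%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

\subsection{Curves on Surfaces}

For background, we refer to Stillwell~\cite{stillwell} and Colin de Verdi\`ere~\cite{survey}. The surface~$\surf$ is compact, connected, and without boundary, and its genus is $g=2-\chi(\surf)$. A separating simple closed curve cuts~$\surf$ into two \emph{sides}. The genus of a side is that of the surface obtained by capping it with a disk; the two genera add up to~$g$.

By the classification of surfaces, the topological type of a separating curve is determined by the genus and orientability of its sides. The type of a non-separating curve is determined by whether it is one-sided and whether it is \emph{orienting}, meaning that its complement is orientable.

A \emph{multicurve} is a non-empty finite family of unoriented closed curves in general position, called its \emph{components}. It is \emph{simple} if it has no crossing. The four branches at a crossing can be paired in three ways: one is the crossing itself, and the other two are its \emph{smoothings}.

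\subsection{Combinatorial and Cross-Metric Surfaces}

A \emph{combinatorial surface} $(\surf,G)$ consists of a graph~$G$ embedded on~$\surf$ so that every face is an open disk, with a weight $\omega(e)>0$ on each edge~$e$. Its \emph{size}~$n$ is the total number of vertices, edges, and faces. The length of a walk is the total weight of the edges that it traverses. A \emph{path} is a walk with no repeated vertex. A \emph{cycle} is a closed walk, with at least one edge, that repeats no vertex and no edge; it is a simple closed curve on~$\surf$.

In the associated \emph{cross-metric surface}~$(\surf,G^*)$, where $G^*$ is the dual graph, curves are in general position with respect to~$G^*$ and pay $\omega(e)$ each time they cross the edge dual to~$e$~\cite{ce}. A closed curve thus determines a closed walk of~$G$ of the same length, to which it is homotopic in the complement of the vertices of~$G^*$. The closed walks that arise from simple closed curves are the weakly simple ones.

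We fix a vertex of~$G^*$, called the \emph{puncture}, and let $\surf^\circ$ be the surface~$\surf$ with this point removed. In both models, all curves lie in~$\surf^\circ$. From now on, homotopies take place in~$\surf^\circ$, while topological types still refer to~$\surf$.

\subsection{Topological Characterizations via the Intersection Form}

Let $H=H_1(\surf;\Z_2)=H_1(\surf^\circ;\Z_2)$, a vector space of dimension~$g$, and let $[c]\in H$ be the class of a closed curve~$c$. Counting crossings modulo~$2$ defines a non-degenerate symmetric bilinear form $x\cdot y$ on~$H$. A closed curve~$c$ reverses orientation if and only if $[c]\cdot[c]=1$. The map $x\mapsto x\cdot x$ is linear, so there is a unique $d\in H$ such that
\[d\cdot x=x\cdot x\qquad\text{for all }x\in H.\]
A simple closed curve~$c$ is separating if and only if $[c]=0$. If $\surf$ is non-orientable, then $c$ is orienting if and only if $[c]=d$; see~\cite[Section~2.4]{bcf}.

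Let $c$ be a separating simple closed curve in~$\surf^\circ$. Its \emph{inner side} is the one that does not contain the puncture, and $a(c)$ denotes the genus of that side. The classes of the closed curves in the inner side form a subspace~$U$ of dimension~$a(c)$. Those of the other side form the subspace~$U^\perp$, and $H=U\oplus U^\perp$. We let $d(c)$ be the component of~$d$ in~$U$.

\begin{lemma}\label{L:sides}
Let $Y$ be a basis of $d^\perp$. Both sides of~$c$ are non-orientable if and only if $y\cdot d(c)=1$ for some $y\in Y$.
\end{lemma}
\begin{proof}
The inner side is orientable if and only if $d$ is orthogonal to~$U$, that is, $d(c)=0$. Likewise, the other side is orientable if and only if $d(c)=d$. Finally, $\{0,d\}$ is the orthogonal complement of~$d^\perp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Technical Result}\label{S:main}

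A set of simple closed curves in~$\surf^\circ$ is \emph{basic} if it has one of the following forms, where $X\subseteq H$, $0\le a\le g$, and $y\in H$:
\begin{enumerate}
\item[(i)] the curves $c$ such that $[c]\in X$;
\item[(ii)] the separating curves $c$ such that $a(c)=a$;
\item[(iii)] the separating curves $c$ such that $a(c)=a$ and $y\cdot d(c)=1$, where $a\ge1$.
\end{enumerate}
Homology classes are specified in the basis computed in Lemma~\ref{L:signatures} below.

\begin{theorem}\label{T:tool}
Let $(\surf,G)$ be a combinatorial surface of genus~$g$ and size~$n$, and let $\cC$ be a basic set.
\begin{enumerate}
\item[(a)] In $2^{O(g)}\cdot n^{3/2}\log n$ time, we can compute a shortest curve of~$\cC$ in the cross-metric surface $(\surf,G^*)$, or report that $\cC$ is empty.
\item[(b)] Given a subgraph~$G'$ of~$G$ with weights in $\{1,\ldots,W\}$, a randomized algorithm computes a shortest cycle of~$G'$ that belongs to~$\cC$, if there is one, in $2^{O(g)}\cdot(nW)^{O(1)}$ time.
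\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{T:cycles} and~\ref{T:curves}, assuming Theorem~\ref{T:tool}]
The curves of~$\cT$ that lie in~$\surf^\circ$ form a union of $O(g+1)$ basic sets:
\begin{itemize}
\item A non-separating type is a set of the form~(i).
\item The separating curves having a side of genus~$a$ form the union of the sets~(ii) for $a$ and for~$g-a$. This family is a single topological type if $\surf$ is orientable, or if $a\in\{0,g\}$.
\item The remaining types that are not mixed have two non-orientable sides, say of genera $a$ and~$g-a$. By Lemma~\ref{L:sides}, such a type is the union of the sets~(iii) for $a$ and for~$g-a$, where $y$ ranges over a basis of~$d^\perp$.
\item The splitting curves form the union of the sets~(ii) for $0<a<g$.
\end{itemize}
We apply Theorem~\ref{T:tool} to each of these sets and keep the shortest output. In the randomized case, it suffices that the call succeeds for one set containing an optimal cycle.

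For the approximation algorithm, we try every possible value~$\mu$ for the largest weight on an optimal cycle. We discard the edges heavier than~$\mu$ and round the other weights up to multiples of $\varepsilon\mu/n$. After scaling, the weights are integers between $1$ and $\lceil n/\varepsilon\rceil$. For the correct~$\mu$, rounding lengthens the optimal cycle by at most $\varepsilon\mu$, which is at most $\varepsilon$ times its length.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Second-Order Signatures}\label{S:signatures}

Let $\cG$ be the group of all pairs $(x,Q)$, where $x\in\Z_2^g$ is a column vector and $Q$ is a $g\times g$ matrix over~$\Z_2$, with the product
\[(x,Q)\,(y,R)=(x+y,\;Q+R+xy^\top).\]
Its identity element is $(0,0)$. The elements $(0,Q)$ are central and are their own inverses. For $u=(x,Q)$ and $v=(y,R)$, the definition gives
\begin{equation}\label{E:group}
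u^2=(0,xx^\top),\qquad u^{-1}=u\,(0,xx^\top),\qquad uvu^{-1}v^{-1}=(0,\;xy^\top+yx^\top).
\end{equation}

We choose a tree-cotree decomposition of~$G$~\cite{eppstein}. This is a partition of the edges into a spanning tree~$T$, a set dual to a spanning tree of~$G^*$, and $g$ leftover edges. Let $\pi$ be the fundamental group of~$\surf^\circ$, based at a vertex of~$G$. Every walk in~$G$ defines an element of~$\pi$, obtained by joining its endpoints to the basepoint through~$T$. Concatenation and reversal of walks correspond to product and inverse.

The surface $\surf^\circ$ deformation retracts onto the union of~$T$ and the leftover edges. Hence $\pi$ is the free group on the elements $\ell_1,\ldots,\ell_g$ defined by these edges, oriented arbitrarily. We identify $H$ with~$\Z_2^g$ using the basis $[\ell_1],\ldots,[\ell_g]$, and we write $x\cdot y=x^\top\Omega y$.

The \emph{second-order signature} is the homomorphism $\sigma:\pi\to\cG$ defined by $\sigma(\ell_i)=([\ell_i],0)$. For every $\gamma\in\pi$, the first coordinate of $\sigma(\gamma)$ is $[\gamma]$.

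\begin{lemma}\label{L:signatures}
In $(g+1)^{O(1)}\cdot n$ time, we can compute $\Omega$, $d$, and $\sigma(e)$ for every directed edge~$e$ of~$G$.
\end{lemma}
\begin{proof}
The decomposition is computed in linear time. The signature is trivial on~$T$ and is given on the leftover edges. We root the spanning tree of~$G^*$ at the puncture and process the other faces of~$G$ from the leaves to the root. The boundary of such a face is contractible in~$\surf^\circ$, so its signature is trivial. It traverses exactly once the edge leading to the parent face, and the signatures of all its other edges are already known. This determines the missing signature. In total, we use $O(n)$ operations in~$\cG$.

After contracting~$T$, the leftover edges are loops at a single vertex. For $i\ne j$, we have $\Omega_{ij}=1$ if and only if the ends of $\ell_i$ and~$\ell_j$ alternate around that vertex, and $\Omega_{ii}=1$ if and only if $\ell_i$ is one-sided. Finally, $\Omega d$ is the diagonal of~$\Omega$, which determines~$d$.
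\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Linear Representation by Minors}\label{S:minors}

For $\eta\in\Z_2^g$ and sets $I,J\subseteq\{1,\ldots,g\}$ of equal size, we define $m_{\eta,I,J}:\cG\to\Z_2$ by
\[
m_{\eta,I,J}(x,Q)=\begin{cases}\det Q_{I,J}&\text{if }x=\eta,\\0&\text{otherwise,}\end{cases}
\]
where $Q_{I,J}$ is the submatrix with rows~$I$ and columns~$J$, and the empty determinant is~$1$. Distinct minors are multilinear polynomials with no common monomial, so these functions are linearly independent. Let $\cV$ be their span. Its dimension is
\[D=2^g\binom{2g}{g}\le 8^g.\]
For $\gamma\in\pi$ and $f\in\cV$, let $\rho(\gamma)f$ be the function $u\mapsto f(u\,\sigma(\gamma))$.

\begin{lemma}\label{L:rep}
The map $\rho$ is a linear representation of~$\pi$ on~$\cV$. The matrix of $\rho(\gamma)$ can be computed from $\sigma(\gamma)$ in $2^{O(g)}$ time.
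\end{lemma}
\begin{proof}
Let $\sigma(\gamma)=(y,R)$. The function $\rho(\gamma)m_{\eta,I,J}$ vanishes at $(x,Q)$ unless $x=\eta+y$. In that case, with $C=R+(\eta+y)y^\top$, its value is
\[\det(Q+C)_{I,J}=\sum_{\substack{I'\subseteq I,\ J'\subseteq J\\ |I'|=|J'|}}\det C_{I\setminus I',J\setminus J'}\,\det Q_{I',J'},\]
where no signs appear because the characteristic is two. Since $C$ does not depend on~$Q$, this expresses the function in the basis of~$\cV$. The identity $\rho(\alpha\beta)=\rho(\alpha)\rho(\beta)$ follows from the definition.
\end{proof}

Let $\cA$ be the $\Z_2$-algebra spanned by the matrices $\rho(\gamma)$, for $\gamma\in\pi$. The \emph{bracket} of~$\gamma$ is
\[\br\gamma=\rho(\gamma)+\rho(\gamma^{-1}).\]
Both of our algorithms rely on the following property.

\begin{proposition}\label{P:central}
Every bracket $\br\gamma$ is central in~$\cA$. In particular, it does not change when $\gamma$ is conjugated or inverted.
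\end{proposition}
\begin{proof}
Let $\beta\in\pi$, $x=[\gamma]$, and $y=[\beta]$. Fix a basis function $f=m_{\eta,I,J}$ and an element $u\in\cG$. Write $u\,\sigma(\gamma\beta)=(\eta',Q)$, and let $Q'=Q+xy^\top+yx^\top$. By~\eqref{E:group},
\begin{align*}
(\br\gamma\rho(\beta)f)(u)&=f(\eta',Q)+f(\eta',Q+xx^\top),\\
(\rho(\beta)\br\gamma f)(u)&=f(\eta',Q')+f(\eta',Q'+xx^\top).
\end{align*}
If $\eta'\ne\eta$, both lines are zero. Otherwise, the first one equals
\[
\det Q_{I,J}+\det(Q_{I,J}+x_Ix_J^\top)
=\det Q_{I,J}+\det\begin{pmatrix}Q_{I,J}&x_I\\x_J^\top&1\end{pmatrix}
=\det\begin{pmatrix}Q_{I,J}&x_I\\x_J^\top&0\end{pmatrix},
\]
and the second one equals the same determinant with $Q'$ in place of~$Q$. In the last matrix, add $y_j$ times the last column to column~$j$, for each $j\in J$, and then $y_i$ times the last row to row~$i$, for each $i\in I$. This turns $Q_{I,J}$ into $Q'_{I,J}$. It leaves the last row and column unchanged, because the corner entry is zero. Hence the two determinants are equal.
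\end{proof}

Each $f\in\cV$ defines a linear form on~$\cA$, namely $f[M]=(Mf)(0,0)$. Thus $f[\rho(\gamma)]=f(\sigma(\gamma))$. We say that $f$ is \emph{symmetric} if it is invariant under conjugation and inversion in~$\cG$.

A symmetric function~$f$ can be evaluated on a multicurve~$\Gamma$ in~$\surf^\circ$, as follows. We order and orient the components of~$\Gamma$, choose elements $\gamma_1,\ldots,\gamma_k\in\pi$ freely homotopic to them, and set
\begin{equation}\label{E:multi}
f(\Gamma)=f\bigl[\rho(\gamma_1)\br{\gamma_2}\cdots\br{\gamma_k}\bigr]
=\sum_{s_2,\ldots,s_k\in\{\pm1\}}f\bigl(\sigma(\gamma_1\gamma_2^{s_2}\cdots\gamma_k^{s_k})\bigr).
\end{equation}

\begin{lemma}\label{L:skein}
If $f$ is symmetric, then $f(\Gamma)$ does not depend on these choices. Moreover, if $\Gamma'$ and $\Gamma''$ result from the two smoothings of a crossing of~$\Gamma$, then $f(\Gamma)=f(\Gamma')+f(\Gamma'')$.
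\end{lemma}
\begin{proof}
By Proposition~\ref{P:central}, we may conjugate, invert, and permute $\gamma_2,\ldots,\gamma_k$. Let $B$ be any product of brackets. Invariance under conjugation gives $f[MN]=f[NM]$ for all $M,N\in\cA$. Since $B$ is central, $f[\rho(\gamma)B]$ is therefore unchanged when $\gamma$ is conjugated. Inverting every word in the sum~\eqref{E:multi} shows that $f[\rho(\gamma)B]=f[B\rho(\gamma^{-1})]$, so it is also unchanged when $\gamma$ is inverted. Now
\begin{equation}\label{E:skein}
f[\rho(\alpha)\br\beta B]=f[\rho(\alpha\beta)B]+f[\rho(\alpha\beta^{-1})B].
\end{equation}
The right-hand side is symmetric in $\alpha$ and~$\beta$, because $\beta\alpha$ is conjugate to $\alpha\beta$, and $\beta\alpha^{-1}$ is the inverse of $\alpha\beta^{-1}$. So we may also exchange $\gamma_1$ and~$\gamma_2$, which proves the first assertion.

Starting from a crossing and following~$\Gamma$ until we return to it, we obtain two loops $\alpha$ and~$\beta$ that together use its four branches. The three pairings of the branches produce, respectively, the two closed curves $\alpha$ and~$\beta$, the closed curve $\alpha\beta$, and the closed curve $\alpha\beta^{-1}$. The other components are not affected. By~\eqref{E:skein}, the three values of~$f$ add up to zero.
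\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recognizing Topological Types with Determinants}\label{S:tests}

A \emph{test} for a set~$\cC$ of simple closed curves is a symmetric function $f\in\cV$ with the following property: for every simple multicurve~$\Gamma$ in~$\surf^\circ$, we have $f(\Gamma)=1$ if and only if $\Gamma$ consists of a single curve and this curve belongs to~$\cC$.

\begin{proposition}\label{P:tests}
Every basic set has a test, whose coordinates in~$\cV$ can be computed from $\Omega$ and~$d$ in $2^{O(g)}$ time.
\end{proposition}

For the proof, let $t$ be an indeterminate. Given $y\in H$, we define a matrix $L_y$ and a function $F_y:\cG\to\Z_2[t]$ by
\[
L_y=(t+1)\,\Id+y\,d^\top\Omega,\qquad
F_y(x,Q)=\begin{cases}\det(\Id+L_yQ\Omega)&\text{if }x=0,\\0&\text{otherwise.}\end{cases}
\]
Expanding into principal minors and applying the Cauchy--Binet formula, we get
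\begin{equation}\label{E:binet}
\det(\Id+L_yQ\Omega)=\det(\Id+Q\Omega L_y)=\sum_{|I|=|J|}\det(\Omega L_y)_{J,I}\,\det Q_{I,J}.
\end{equation}
So the coefficient of each power of~$t$ in~$F_y$ belongs to~$\cV$. It is symmetric, because it is supported on central elements that are their own inverses. Thus $F_y(\Gamma)$ is well defined by~\eqref{E:multi}.

\begin{lemma}\label{L:value}
Let $\Gamma$ be a simple multicurve in~$\surf^\circ$. If $\Gamma$ consists of a single separating curve~$c$, then
\[F_y(\Gamma)=t^{a(c)}+\bigl(y\cdot d(c)\bigr)\,t^{a(c)-1},\]
where the second term is zero if $a(c)=0$. In all other cases, $F_y(\Gamma)=0$.
\end{lemma}
\begin{proof}
If the classes of the components of~$\Gamma$ do not add up to zero, then every term of~\eqref{E:multi} vanishes. So we assume that they do. Then every closed curve crosses~$\Gamma$ an even number of times. Let $A$ be the closure of the set of points reached from the puncture by crossing~$\Gamma$ an odd number of times. It is a compact subsurface of~$\surf^\circ$, possibly disconnected, whose boundary is~$\Gamma$. Let $U\subseteq H$ be spanned by the classes of the closed curves in~$A$, and let $U\otimes U$ be the span of the matrices $uv^\top$ with $u,v\in U$.

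We use the standard presentation of the fundamental group of each component of~$A$. It provides one loop for each boundary curve, freely homotopic to that curve, such that the product of these loops equals
\begin{equation}\label{E:standard}
\prod_j\alpha_j\beta_j\alpha_j^{-1}\beta_j^{-1}\qquad\text{or}\qquad\prod_j\alpha_j^2,
\end{equation}
according to whether the component is orientable or not. Here the $\alpha_j$ and~$\beta_j$ are the loops of a canonical system in that component. We connect each component to the basepoint by a path. This gives representatives $\gamma_1,\ldots,\gamma_k\in\pi$ of the components of~$\Gamma$ such that $\gamma_1\cdots\gamma_k$ is a product of commutators and squares of elements whose classes lie in~$U$. By Lemma~\ref{L:skein}, we may evaluate $F_y(\Gamma)$ with these representatives.

Let $x_i=[\gamma_i]\in U$. By~\eqref{E:group}, we have $\sigma(\gamma_1\cdots\gamma_k)=(0,Q)$ with $Q\in U\otimes U$, and inverting $\gamma_i$ adds $x_ix_i^\top$ to~$Q$. Therefore
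\[
F_y(\Gamma)=\sum_{K\subseteq\{2,\ldots,k\}}\det(\Id+L_yQ_K\Omega),
\qquad\text{where}\quad Q_K=Q+\sum_{i\in K}x_ix_i^\top\in U\otimes U.
\]

Assume first that $k\ge2$. We show that, for $k\notin K$, the terms of $K$ and $K\cup\{k\}$ are equal, and hence cancel. Let $x=x_k$ and $M=\Id+L_yQ_K\Omega$. A boundary curve of~$A$ can be pushed off~$A$, so $x$ is orthogonal to~$U$. This has two consequences. First, $Q_K\Omega x=0$, so $Mx=x$. Second, $d\cdot x=x\cdot x=0$, so $L_yx=(t+1)x$. It follows that
\[
\Id+L_yQ_{K\cup\{k\}}\Omega=M+(t+1)\,xx^\top\Omega=M\bigl(\Id+(t+1)\,xx^\top\Omega\bigr).
\]
The last factor has determinant $1+(t+1)(x\cdot x)=1$, as required.

Assume now that $k=1$. Then $\Gamma$ is a separating curve~$c$, the surface $A$ is its inner side, and $U$ has dimension $a=a(c)$. Let $u_j=[\alpha_j]$ and $v_j=[\beta_j]$ in~\eqref{E:standard}. If $A$ is orientable, these classes form a symplectic basis of~$U$, and $Q=\sum_j(u_jv_j^\top+v_ju_j^\top)$. Otherwise, the $u_j$ form an orthonormal basis of~$U$, and $Q=\sum_ju_ju_j^\top$. In both cases, $P=Q\Omega$ is the projection onto~$U$ along~$U^\perp$.

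The map $\Id+L_yP$ is the identity on~$U^\perp$, so it is block triangular with respect to $H=U\oplus U^\perp$. Its diagonal block on~$U$ is
\[u\longmapsto u+PL_yu=t\,u+(d\cdot u)\,Py.\]
This block differs from $t\,\Id$ by a map of rank at most one and of trace $d\cdot Py$. Its determinant is therefore $t^a+(d\cdot Py)\,t^{a-1}$. Finally, $d\cdot Py=Pd\cdot y=y\cdot d(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tests}]
For a set of the form~(i), let $f(x,Q)=1$ if and only if $x\in X$. This function is symmetric and belongs to~$\cV$. The sum~\eqref{E:multi} has $2^{k-1}$ equal terms, so it vanishes for $k\ge2$, and $f$ is a test.

For a set of the form~(ii), we take the coefficient of $t^a$ in~$F_0$. For a set of the form~(iii), we take the coefficient of $t^{a-1}$ in $F_y+F_0$. These are tests by Lemma~\ref{L:value}, and their coordinates are given by~\eqref{E:binet}.
\end{proof}

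%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing Shortest Closed Walks and Removing Their Crossings}\label{S:walks}

In this section and the next, $f$ is a test for a set~$\cC$, and we assume that $\sigma(e)$ and $\rho(e)$ have been computed for all directed edges~$e$. We say that a closed walk~$w$ is \emph{accepted} if $f(\sigma(w))=1$. Since $f$ is symmetric, this does not depend on the starting vertex or the direction of~$w$.

\begin{proposition}\label{P:walk}
In $2^{O(g)}\cdot n^{3/2}\log n$ time, we can compute a shortest accepted closed walk, or report that there is none. The computed walk visits each vertex at most $D$ times.
\end{proposition}
\begin{proof}
We first consider the closed walks through a given vertex~$s$, in a subgraph with $m$ vertices and edges. The \emph{state} of a walk~$w$ is the linear form $\lambda_w:h\mapsto h(\sigma(w))$ on~$\cV$, viewed as a row vector of length~$D$. It satisfies $\lambda_{we}=\lambda_w\,\rho(e)$.

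We maintain a priority queue of walks starting at~$s$, ordered by length, which initially contains the trivial walk. We repeatedly extract a shortest walk~$w$ from the queue. If $\lambda_w$ lies in the span of the states of the walks already kept with the same endpoint, we discard~$w$. Otherwise, we keep~$w$ and insert all its extensions by one edge into the queue. At most $D$ walks are kept for each endpoint, so $O(Dm)$ walks are inserted in total. Each is stored as its length, its state, and a pointer to its longest proper prefix. The search thus takes $D^{O(1)}\cdot m\log n$ time. All prefixes of a kept walk are kept, so a kept walk visits each vertex at most $D$ times.

We claim that the state of any walk~$w$ starting at~$s$ is a sum of states of kept walks that have the same endpoint as~$w$ and are no longer than~$w$. This is true for the walks that enter the queue, because they are extracted in order of non-decreasing length. For any other walk $w=w'e$, induction on the number of edges gives $\lambda_{w'}=\sum_i\lambda_{w_i}$, where the $w_i$ are kept, end where $w'$ ends, and are no longer than~$w'$. Then $\lambda_w=\sum_i\lambda_{w_ie}$. Each $w_ie$ enters the queue and is no longer than~$w$, so the claim follows.

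If $w$ is an accepted closed walk based at~$s$, then $\lambda_w(f)=1$. By the claim, some kept closed walk is accepted and is no longer than~$w$. So the search finds a shortest accepted closed walk through~$s$.

To avoid trying every~$s$ in the whole graph, we use the separator theorem of Alon, Seymour, and Thomas~\cite{ast}. Consider a graph with no $K_r$ minor, with $N$ vertices, and with $m$ vertices and edges. In $O(\sqrt{rN}\,m)$ time, one can find at most $r^{3/2}\sqrt N$ vertices whose removal leaves components with at most $2N/3$ vertices each. This applies to all subgraphs of~$G$, with $r=O(g+1)$. We run the search from each vertex of such a separator, remove the separator, and recurse on the components. A closed walk either meets the separator or lies in one component, so the shortest accepted walk found is optimal. The subgraphs at depth~$i$ are disjoint and have at most $(2/3)^in$ vertices each. They are thus processed in $2^{O(g)}\cdot(2/3)^{i/2}\,n^{3/2}\log n$ total time, and summing over~$i$ gives the result.
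\end{proof}

An accepted closed walk need not be weakly simple, but the skein relation repairs this at no cost in length.

\begin{proposition}\label{P:uncross}
Given an accepted closed walk~$w$ that visits each vertex at most $D$ times, we can compute, in $2^{O(g)}\cdot n\log n$ time, a simple closed curve of~$\cC$ in $(\surf,G^*)$ with the same length as~$w$.
\end{proposition}
\begin{proof}
We draw $w$ as a closed curve~$\Gamma$ in general position in $(\surf,G^*)$, with one chord in a face of~$G^*$ for each visit to the corresponding vertex. (If $w$ has no edge, we draw a small circle.) There are at most $D^2n$ crossings, and $f(\Gamma)=1$. We process the crossings one at a time. By Lemma~\ref{L:skein}, one of the two smoothings preserves the equality $f(\Gamma)=1$, and we perform it. The length does not change. In the end, $\Gamma$ is a simple multicurve with $f(\Gamma)=1$. Since $f$ is a test, $\Gamma$ is a single curve of~$\cC$.

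It remains to evaluate $f$ quickly after a smoothing. Each component is a cyclic sequence of crossings with~$G^*$ and with~$\Gamma$. We label a crossing with~$G^*$ by the signature of the corresponding directed edge of~$G$, and the other crossings by the identity. We store this sequence in a balanced binary tree supporting split, join, and reversal, in which each node holds the product of the labels below it; reversal inverts this product. The root holds $\sigma(\gamma)$ for a representative~$\gamma$ of the component. A further balanced tree, whose leaves are the components, holds products of their brackets. A smoothing, or its undoing, requires a constant number of tree operations. We can thus perform it and evaluate the middle expression in~\eqref{E:multi} in $2^{O(g)}\cdot\log n$ time.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Sums over Walks to Sums over Cycles}\label{S:paths}

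Smoothing does not remove repeated vertices, so cycles require a different argument. Here we assume that $G$ has no loops or parallel edges, and we consider a subgraph of~$G$ with vertex set $V=\{1,\ldots,N\}$. All walks are taken in this subgraph.

We introduce one indeterminate $\xi_e$ for each undirected edge~$e$. These indeterminates commute with each other and with~$\cA$, and we work in the ring $\cA[[\xi]]$ of formal power series. For a walk or a set of edges~$w$, let $\xi^w$ be the product of the indeterminates of its edges, with multiplicity. The \emph{value} of a walk~$w$ is $\val(w)=\xi^w\rho(w)$.

For $X\subseteq V$, let $M_X$ be the $X\times X$ matrix whose $(u,v)$ entry is the value of the directed edge from $u$ to~$v$, or zero if there is no such edge. Let
\[S_X=(\Id+M_X)^{-1}=\sum_{j\ge0}M_X^j.\]
Thus $S_X(u,v)$ is the sum of the values of all walks from $u$ to~$v$ with vertices in~$X$.

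A \emph{packing} in~$X$ is a possibly empty collection of pairwise vertex-disjoint edges and unoriented cycles with vertices in~$X$. Its value is the product of a factor $\xi_e^2$ for each of these edges~$e$ and a factor $\xi^c\br c$ for each of these cycles~$c$. By Proposition~\ref{P:central}, this value is well defined and central. Let $Z(X)$ be the sum of the values of all packings in~$X$. We write $X\setminus p$ for the set~$X$ minus the vertices of a path~$p$.

\begin{lemma}\label{L:paths}
For all $u,v\in X$, we have
\[Z(X)\,S_X(u,v)=\sum_p\val(p)\,Z(X\setminus p),\]
where $p$ ranges over the paths from $u$ to~$v$ with vertices in~$X$. In particular, $Z(X)\,S_X(u,u)=Z(X\setminus\{u\})$.
\end{lemma}
\begin{proof}
Let $Y(u,v)$ be the right-hand side. Since $Z(X)$ is central, it suffices to prove that $Y+M_XY=Z(X)\,\Id$.

The entry $(M_XY)(u,v)$ is the sum of $\val(ep)\val(K)$ over all triples $(e,p,K)$ in which $e$ is an edge from~$u$ to a vertex $u'\in X$, $p$ is a path from $u'$ to~$v$ in~$X$, and $K$ is a packing in $X\setminus p$. We split this sum as $\Sigma_1+\Sigma_2+\Sigma_3$, according to whether
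\begin{enumerate}
\item $u$ lies neither on~$p$ nor on~$K$,
\item $u$ lies on~$K$, or
\item $u$ lies on~$p$.
\end{enumerate}
Let $\Lambda$ be the sum of $\val(q)\val(K')$ over all pairs $(q,K')$ in which $q$ is a path from $u$ to~$v$ in~$X$, and $K'$ is a packing in~$X$ that covers~$u$ and no other vertex of~$q$.

We first show that $\Sigma_3=\Lambda$. In a triple of the third kind, write $p=p'q$, where $p'$ goes from $u'$ to~$u$. The closed walk $ep'$ either traverses~$e$ back and forth, or is an oriented cycle. Adding this edge or cycle to~$K$ gives a pair $(q,K')$ as above. Conversely, consider such a pair. If $u$ is covered by a single edge~$e$ of~$K'$, the pair arises from exactly one triple, and $\val(ep')=\xi_e^2$. If $u$ is covered by a cycle~$c$, the pair arises from exactly two triples, one for each orientation of~$c$, and the two values of $ep'$ add up to $\xi^c\br c$. This element is central, so we can move it past $\val(q)$. In both cases, the total contribution is $\val(q)\val(K')$, as desired.

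If $u\ne v$, setting $q=ep$ shows that $\Sigma_1=Y(u,v)$ and $\Sigma_2=\Lambda$. Since the characteristic is two, $(Y+M_XY)(u,v)=0$.

If $u=v$, all triples are of the third kind, and $q$ is the trivial path. So $\Lambda$ is the sum of the values of the packings that cover~$u$, while $Y(u,u)=Z(X\setminus\{u\})$ is the sum of the values of the others. Hence $(Y+M_XY)(u,u)=Z(X)$.
\end{proof}

Applying the last assertion of the lemma to the sets $V_i=\{1,\ldots,i\}$, and using $Z(\emptyset)=1$, we obtain
\begin{equation}\label{E:Z}
Z(V)=\prod_{i=1}^N S_{V_i}(i,i)^{-1}.
\end{equation}

\begin{proposition}\label{P:poly}
Let $G'$ be a subgraph of~$G$ with $N$ vertices and weights $\omega(e)\in\{1,\ldots,W\}$, and let $e_0$ be an edge of~$G'$. Define a polynomial over~$\Z_2$ by
\[\Psi=\sum_c\xi^c\sum_K(\xi^K)^2,\]
where $c$ ranges over the cycles of~$G'$ that contain~$e_0$ and belong to~$\cC$, and $K$ ranges over the matchings of~$G'$ that are vertex-disjoint from~$c$. Let $\F$ be a field of characteristic two, and let $r_e\in\F$ for each edge~$e$. Using $2^{O(g)}\cdot(nW)^{O(1)}$ operations in~$\F$, we can compute the image of~$\Psi$ in $\F[z]/(z^{NW+1})$ under the substitution $\xi_e\mapsto r_ez^{\omega(e)}$.
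\end{proposition}
\begin{proof}
We direct $e_0$ from a vertex $v$ to a vertex~$u$, and we apply the above definitions to the graph $G'-e_0$. We extend the linear form $f[\cdot]$ to power series coefficient by coefficient. We claim that
\begin{equation}\label{E:Psi}
\Psi=f\bigl[Z(V)\,S_V(u,v)\,\val(e_0)\bigr].
\end{equation}
By Lemma~\ref{L:paths}, the right-hand side is a sum over the cycles $c=pe_0$ and the packings~$K$ vertex-disjoint from~$c$. Let $c_2,\ldots,c_k$ be the cycles of~$K$. The corresponding term is a monomial multiplied by $f[\rho(c)\br{c_2}\cdots\br{c_k}]=f(\Gamma)$, where $\Gamma$ consists of $c,c_2,\ldots,c_k$. These cycles are vertex-disjoint and $G$ is embedded, so $\Gamma$ is a simple multicurve. Since $f$ is a test, $f(\Gamma)=1$ if and only if $K$ is a matching and $c\in\cC$. This proves~\eqref{E:Psi}.

We now evaluate \eqref{E:Z} and~\eqref{E:Psi} after the substitution, in the ring of $D\times D$ matrices over $\F[z]/(z^{NW+1})$. Every entry of~$M_X$ becomes divisible by~$z$, so $S_X$ becomes $\sum_{j=0}^{NW}M_X^j$. Each $S_{V_i}(i,i)$ has the form $1+E$ with $E$ divisible by~$z$, and its inverse is $\sum_{j=0}^{NW}E^j$. The whole computation thus takes $(NW)^{O(1)}$ ring operations, each costing $(DNW)^{O(1)}$ operations in~$\F$.
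\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:tool}}\label{S:proof}

\begin{proof}[Proof of Theorem~\ref{T:tool}]
In both parts, we start by computing the signatures $\sigma(e)$, the matrices $\rho(e)$, and a test~$f$ for~$\cC$. This takes $2^{O(g)}\cdot n$ time by Lemmas \ref{L:signatures} and~\ref{L:rep} and Proposition~\ref{P:tests}.

(a) Every curve of~$\cC$ in $(\surf,G^*)$ is homotopic in~$\surf^\circ$ to a closed walk of the same length, and this walk is accepted. So if Proposition~\ref{P:walk} finds no walk, then $\cC$ is empty. Otherwise, it returns an accepted closed walk that is no longer than any curve of~$\cC$. Proposition~\ref{P:uncross} turns this walk into a curve of~$\cC$ of the same length, which is therefore a shortest one.

(b) We may assume that $G$ has no loops or parallel edges. Indeed, we can subdivide each edge beforehand into three edges of the same weight as the original, which triples all lengths. Let $N$ and~$m$ be the numbers of vertices and edges of~$G'$. We construct, by exhaustive search, the smallest field~$\F$ of characteristic two with at least $2Nm(m+1)$ elements.

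Fix an edge~$e_0$. Let $L$ be the minimum length of a cycle of~$G'$ that contains~$e_0$ and belongs to~$\cC$, with $L=\infty$ if there is none. We apply Proposition~\ref{P:poly} with independent, uniformly random values $r_e\in\F$. We report the smallest exponent of~$z$ that has a non-zero coefficient, or $\infty$ if the result is zero.

If $L=\infty$, then $\Psi=0$ and the answer is correct. Otherwise, $L\le NW$. Since the weights are positive, no power of~$z$ below $z^L$ occurs, and only terms with an empty matching contribute to~$z^L$. The coefficient of~$z^L$ is thus $\sum_c\prod_{e\in c}r_e$, where $c$ ranges over the cycles attaining the minimum. Distinct cycles have distinct edge sets, so this is a non-zero polynomial of degree at most~$N$ in the~$r_e$. By the Schwartz--Zippel lemma~\cite{schwartz,zippel}, it vanishes with probability at most $N/|\F|$.

Trying every edge~$e_0$, we obtain the minimum length of a cycle of~$G'$ in~$\cC$. If it is finite, we consider the edges of~$G'$ one by one, and we delete an edge whenever the same procedure shows that its deletion does not increase this minimum. Altogether, we apply Proposition~\ref{P:poly} at most $m(m+1)$ times, so all the answers are correct with probability at least~$1/2$. In that case, the final graph contains an optimal cycle~$c$. It has no other edge, because an edge outside~$c$ would have been deleted when it was considered. We check that the remaining edges form an accepted cycle, and we return it if they do. Since $f$ is a test, the output always belongs to~$\cC$.
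\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

We end with one extension and with the limits of our results.
\begin{itemize}
\item Parity constraints can be added to both theorems. Suppose that the edges carry labels in~$\Z_2^k$ and that the total label of the curve is prescribed. We tensor $\rho(e)$ with the image of the label of~$e$ in the regular representation of~$\Z_2^k$. These images are commuting involutions, so brackets remain central. We also multiply $f(\Gamma)$ by the indicator that $\Gamma$ has the prescribed total label, which smoothing does not affect. The algorithms are otherwise unchanged, and become slower by a factor~$2^{O(k)}$. In this way, we can force a cycle through $k$ given edges. By counting crossings with dual paths from the puncture, we can also prescribe on which side of a separating curve each of $k$ given faces lies, which accommodates surfaces with boundary.

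\item We do not know how to prescribe a mixed type. Our tests depend on $d(c)$ only through a linear form. This lets us require $d(c)\notin\{0,d\}$, but not $d(c)=0$. On a non-orientable surface, we can therefore choose the genus of a side, but we cannot insist that a side of positive genus be orientable.

\item We leave open whether Theorem~\ref{T:cycles} can be derandomized or made exact for arbitrary weights, and whether the running time of Theorem~\ref{T:curves} can be reduced to $2^{O(g)}\cdot n\log n$.

\item The NP-hardness results~\cite{ccelw,ccl} make a polynomial dependence on~$g$ unlikely. We do not claim that the dependence $2^{O(g)}$ is optimal, especially in view of the recently announced subexponential algorithms for 3-SAT; see~\cite{aftereth}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
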